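\documentclass[aps,prb,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\cavo}{CaV$_4$O$_9$}
\newcommand{\ev}[1]{\langle #1\rangle}
\newcommand{\av}[1]{\overline{#1}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{N\'eel order on the \cavo\ lattice: a rigorous large $S$ approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the spin $S$ Heisenberg antiferromagnet on the lattice of \cavo,
with couplings $J$ inside and $J'$ between the plaquettes. We prove that for
every $S\ge1$ a N\'eel phase separates the plaquette and dimer phases, and
that the ends of the ordered region scale as $J'/J\sim S^{-2}$ and $S^2$. We
also prove that linear spin wave theory gives the staggered magnetization up
to an error $O(1/S)$, on this lattice and on the square lattice. The bounds
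are compared with published Monte Carlo data.
\end{abstract}

\maketitle

The spin gap found in \cavo\ by Taniguchi {\em et al.}~\cite{taniguchi} drew
attention to the 1/5-depleted square lattice formed by the vanadium atoms.
This lattice can be drawn by placing a plaquette of four sites, at
$\pm(\frac14,0)$ and $\pm(0,\frac14)$, around each point of $\mathbb Z^2$, and
by linking the facing sites of adjacent plaquettes. The model of Katoh and
Imada~\cite{katoh} reads
\beq
H=\sum_{(i,j)}J_{ij}\,\vec S_i\cdot\vec S_j ,
\eeq
with $J_{ij}=J$ on the edges of the plaquettes and $J_{ij}=J'$ on the links
between them. We allow any spin $S$ and set $J=1$, $J'=\lambda>0$. The ground
state tends to a product of plaquette singlets as $\lambda\to0$, and of dimer
singlets as $\lambda\to\infty$. One would like to know whether a N\'eel phase
lies in between, how far it extends, and how large its moment is.

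For $S=1/2$, linear spin wave theory (LSWT) predicts order for
$0.25<\lambda<6$~\cite{ueda}. Albrecht and Mila~\cite{albrecht} described all
three phases by Schwinger boson mean field theory and found
$0.6<\lambda<2.4$. Neither large $S$ method comes with an error estimate.
Monte Carlo simulations later located the two transitions for
$S=1/2$~\cite{troyer,zhang} and for $S=1$ and $3/2$~\cite{huang}. Proofs of
order rest on the infrared bound of Dyson, Lieb and Simon~\cite{dls}. They
cover the square lattice for $S\ge1$~\cite{neves,kls} and, with computer
assistance, for $S=1/2$~\cite{chadha}; see Ref.~\cite{aklt} for the honeycomb
lattice. As for LSWT itself, Momoi~\cite{momoi} showed that the single mode
energies on hypercubic lattices approach the spin wave spectrum at leading
order in $S$. We know of no proof of order for the present model, and of no
proof of Anderson's zero point reduction of the moment~\cite{anderson}, even
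on the square lattice.

In this paper we supply both. By a ground state $\ev{\cdot}$ we mean any
periodic state of the infinite lattice with the lowest energy per site, $e_0$.
Let $\epsilon_i=\pm1$ on the two sublattices, $\vec n_i=\epsilon_i\vec S_i$,
and $m^2=\lim\ev{(N^{-1}\sum_i\vec n_i)^2}$, the limit being over growing
squares of $N$ sites. Let $A$ be the matrix $(J_{ij})$, and put $d=2+\lambda$,
$\gamma=A/d$, $L=d-A$ and $R=S(S+1)$. A bar denotes the Brillouin zone
average, and $\tau(F)=\frac14\av{\Tr F(k)}$ is the trace per site. Since
$\epsilon\gamma\epsilon=-\gamma$, the basic integral of LSWT has the two forms
\beq
I(\lambda)=\tau\big((1-\gamma^2)^{-1/2}\big)=\tau\big(w(\gamma)\big),\qquad
w(\gamma)=\sqrt{\frac{1+\gamma}{1-\gamma}} .
\eeq
We shall prove three statements.

(i) Every ground state has $m>0$ if $S=1$ and $1\le\lambda\le1.02$, if
$S\ge3/2$ and $0.55\le\lambda\le2$, or if $S\ge2$ and $0.21\le\lambda\le5$.

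(ii) For all large $S$, every ground state has $m>0$ when
$\max(\lambda,1/\lambda)\le1.59\,S^2$. There is a constant $K$ such that, for
every $S$, the ground state is unique and gapped, with $m=0$, when
$\max(\lambda,1/\lambda)\ge KS(S+1)$.

(iii) At fixed $\lambda$, uniformly over all ground states,
\beq
m=S-\tfrac12\big(I(\lambda)-1\big)+O(1/S).
\label{main}
\eeq
The first two terms are the LSWT value.

The method starts from fields $h_{ij}=-h_{ji}$ on the bonds, which add to $H$
the term
\beq
V(h)=\sum_{(i,j)}J_{ij}\Big[\tfrac12h_{ij}^2-h_{ij}(n_i^z-n_j^z)\Big].
\eeq
One usually shows by reflections on a torus that such fields cannot lower the
energy. Here every bond is bisected by a mirror line, but no torus is cut in
two by both the axial and the diagonal mirrors. We therefore use two tori in
succession.

We need the following lemma~\cite{dls,kls}. Let $X,X'$ be real symmetric
matrices, and let $U_a,U'_a$ be real and, for each $a$, both symmetric or both
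antisymmetric. Then the lowest eigenvalue of
$X\otimes1+1\otimes X'-\sum_aU_a\otimes U'_a$ is at least the mean of the two
lowest eigenvalues obtained by using only unprimed, or only primed, matrices
in both factors. After a rotation of one sublattice by $\pi$ about $y$, a bond
of $H+V(h)$ is $J_{ij}$ times
\[
-S_i^xS_j^x-(iS_i^y)(iS_j^y)-\big(S_i^z-\tfrac h2\big)\big(S_j^z+\tfrac h2\big)
+\big(\tfrac{h^2}8-\tfrac h2S_i^z\big)+\big(\tfrac{h^2}8+\tfrac h2S_j^z\big),
\]
with $h=h_{ij}$ and all matrices real. So for a mirror that cuts the torus in
two, the lowest energy obeys
$2\mathcal E(h)\ge\mathcal E(h^+)+\mathcal E(h^-)$. Here $h^\pm$ consists of
one half of $h$ and its mirror image, and vanishes on the cut bonds.

Let the fields take their values in a finite symmetric set containing $0$. Call
$e_1$ the limiting energy per site minimized over all fields, and $e_2$ the
same with the fields confined to the $J$ bonds. Like $e_0$, these limits do not
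depend on the boundary conditions, since cutting a sample into squares of side
$\ell$ changes the energy per site by $O(1/\ell)$. On the torus of periods
$(2\ell,0)$ and $(0,2\ell)$, the mirror through any $J'$ bond cuts the system
in two. Take a minimizing $h$ with the fewest nonzero fields on $J'$ bonds. If
there were such a field, reflection through its bond would give two minimizers
$h^\pm$, one of them with fewer. Hence $e_1=e_2$. On the torus of periods
$(\ell,\pm\ell)$, the mirror through any $J$ bond cuts the system in two, and
the same argument gives $e_2=e_0$.

The equality $e_1=e_0$ implies a local inequality in every ground state,
including those which break the symmetry. (For the square lattice, the passage
to all energy minimizing states is also made in Ref.~\cite{hubbard}.) Recall
that ground states satisfy $\ev{[H,B]}=0$ and $\ev{B^\dagger[H,B]}\ge0$ for
local $B$~\cite{bkr}. Fix $B$ and a finitely supported $h$. Tile the plane
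with squares commensurate with the state, each containing a translate of the
supports well inside it. In each square perform the two-outcome measurement
with operators $tB$ and $B_0=(1-t^2B^\dagger B)^{1/2}$, with $t$ small, and
switch on $h$ if the first outcome occurs. The mean change of energy per
square is
\[
t^2\big(\ev{B^\dagger[H,B]}+\ev{B^\dagger V(h)B}\big)+\ev{(B_0-1)[H,B_0-1]} .
\]
It cannot be negative, because $e_1=e_0$. The last term is $O(t^4)$, so the
coefficient of $t^2$ is nonnegative. Take $h_{ij}$ proportional to $g_i-g_j$,
with $g$ real and finitely supported, and optimize the amplitude. Writing
$n(f)=\sum_if_in_i^\alpha$, we get
\beq
\ev{B^\dagger n(Lg)B}^2\le2\,(g,Lg)\,\ev{B^\dagger B}\,\ev{B^\dagger[H,B]} .
\label{key}
\eeq
This holds for each $\alpha=x,y,z$, since a rotated ground state is a ground
state.

The choice $B=1$ gives $\ev{n(Lg)}=0$. The choice $B=1+t\,n(f)$ with $t\to0$
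then gives $4(f,G^\alpha Lg)^2\le(f,C^\alpha f)(g,Lg)$, where
$G^\alpha_{ij}=\ev{n_i^\alpha n_j^\alpha}$ and
\beq
(f,C^\alpha f)=\ev{[n(f),[H,n(f)]]}=\sum_{(i,j)}J_{ij}\,c_{ij}^\alpha(f_i+f_j)^2,
\qquad c^\alpha_{ij}=\ev{\vec n_i\cdot\vec n_j-n_i^\alpha n_j^\alpha}\le R .
\eeq
Without changing $m$, we average the state over the space group, combining the
operations that exchange the sublattices with a spin rotation by $\pi$ about
$y$. All sites are then equivalent, and $G^\alpha$ is the Fourier transform of
a positive $4\times4$ matrix measure. The inequality
$4\,{\rm Re}(f,G^\alpha Lg)\le(f,C^\alpha f)+(g,Lg)$ extends to complex $f,g$
with continuous Fourier transforms, so it can be localized in $k$. It shows
that $G^\alpha L$ is absolutely continuous. Now $L(k)$ is invertible except at
$k=0$, where its kernel is the constant vector. Thus $G^\alpha_{ij}$ is a
constant $m_\alpha^2$, with $\sum_\alpha m_\alpha^2=m^2$, plus the transform of
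a density obeying the infrared bound
\beq
u^\dagger G^\alpha(k)u\le\tfrac12
\big[u^\dagger C^\alpha(k)u\;\,u^\dagger L(k)^{-1}u\big]^{1/2},
\qquad u\in\mathbb C^4 .
\label{ir}
\eeq

We can now turn to the phase diagram. Sum (\ref{ir}) over the eigenvectors of
$\gamma(k)$, integrate, and use the Cauchy--Schwarz inequality:
\[
\ev{(n_i^\alpha)^2}-m_\alpha^2\le\tfrac12
\Big[\tau\big(C^\alpha(1-\gamma^2)^{-1/2}\big)\,
\tau\big(L^{-1}(1-\gamma^2)^{1/2}\big)\Big]^{1/2}
=\tfrac12I\sqrt{C^\alpha_{ii}/d}.
\]
Only the diagonal of $C^\alpha$ contributes, because an even function of
$\gamma$ does not connect the sublattices. Let $e$ and $e'$ be the values of
$\ev{\vec n_i\cdot\vec n_j}$ on $J$ and $J'$ bonds, and
$E=2e+\lambda e'=-2e_0$. Then $\sum_\alpha C_{ii}^\alpha=2E$, so
$\sum_\alpha\sqrt{C_{ii}^\alpha}\le\sqrt{6E}$. Coupling one spin to the total
spin of one, two or three neighbors~\cite{anderson51} gives $e'\le S(S+1)$,
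$2e\le S(2S+1)$ and $2e+e'\le S(3S+1)$. Hence $E\le dS^2+\max(1,\lambda)S$ and
\beq
m^2\ge S(S+1)-I(\lambda)\sqrt{\tfrac32S(S+q)},\qquad
q=\frac{\max(1,\lambda)}{2+\lambda}.
\label{crit}
\eeq

To estimate $I$, put $s_a=\sin^2(k_a/2)$, $s=s_1+s_2$, $r=\sqrt{s(2-s)}$ and
$b=\sqrt{(1+r)/2}$. The only integrals we need are the two classical constants
of the square lattice~\cite{anderson}, $\av{1/r}=1.3932\ldots$ and
$\av r=0.8420\ldots$. The symmetry $s\to2-s$ and the Cauchy--Schwarz
inequality give
\beq
\av{s^{1/2}}=\av b,\qquad
\kappa\equiv\av{s^{-1/2}}=\av{b/r}\le
\big(\av{1/r}\;\,\av{b^2/r}\big)^{1/2}<1.292 .
\label{kappa}
\eeq
The matrix $A(k)$ has two diagonal $2\times2$ blocks, with zero diagonal and
off-diagonal entries $\lambda\exp(\pm ik_a)$, and all its other entries equal
$1$. Its eigenvalues $\xi_1\ge\dots\ge\xi_4$ are the roots of
\beq
P(\xi)=(\xi^2-\lambda^2)^2-4(\xi+\lambda\cos k_1)(\xi+\lambda\cos k_2).
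\eeq
The part coupling the blocks has one positive and one negative eigenvalue, so
$|\xi_2|,|\xi_3|\le\lambda\le\xi_1$ by interlacing. Also
$\xi_4(k)=-\xi_1(k+(\pi,\pi))$. Bounding the geometric mean in $P(\xi_1)=0$ by
the arithmetic one gives $(\xi_1-1)^2\le(1+\lambda)^2-2\lambda s$, whence
\beq
\xi_1/d\le1-2\zeta,\qquad \zeta=\frac{\lambda s}{2d(1+\lambda)}\le3-2\sqrt2 .
\label{band}
\eeq
In this range $[\zeta(1-\zeta)]^{-1/2}\le\zeta^{-1/2}+0.24$. Adding the four
bands, we obtain
\beq
I(\lambda)\le\frac{\kappa}{\sqrt8}\sqrt{\lambda+3+\frac2\lambda}
+\frac{2+\lambda}{4\sqrt{1+\lambda}}+0.06,\qquad \frac\kappa{\sqrt8}<0.457 .
\label{Ibound}
\eeq

By (\ref{crit}), there is order when $I<I_*=(S+1)[2S/(3S+3q)]^{1/2}$, and
$I_*$ increases with $S$. The bound (\ref{Ibound}) is convex in $\ln\lambda$
and below $1.710$ at $\lambda=1$, while $q$ increases away from $\lambda=1$.
It is therefore enough to test the ends of the intervals in (i). For $S=3/2$
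and $\lambda=0.55$, $2$ one has $I<1.798$, $1.757$ and $I_*>1.817$, $1.767$.
For $S=2$ and $\lambda=0.21$, $5$ one has $I<2.194$, $2.099$ and $I_*>2.211$,
$2.102$. This proves (i) for $S\ge3/2$.

For small $\lambda$, (\ref{Ibound}) gives $\sqrt\lambda\,I\le\kappa/2+o(1)$.
For large $\lambda$ the upper bands are
$\lambda\pm2\cos(k_1/2)\cos(k_2/2)+O(1/\lambda)$. The two values
$\pm\cos(k_1/2)\cos(k_2/2)$, taken together, are distributed like $1-s$. So
$I/\sqrt\lambda\to\kappa/2$, the convergence being dominated thanks to the
above bounds on the bands. Thus for any $\delta>0$ and all $\lambda$,
$I\le(\kappa/2+\delta)\max(\lambda,1/\lambda)^{1/2}+{\rm const}$, with a
constant depending only on $\delta$. Since $I_*\ge S\sqrt{2/3}$ and
$1.59\,\kappa^2/4<2/3$, the first half of (ii) follows.

The second half is an application of Yarotsky's theorems~\cite{yarotsky}.
Consider on $\mathbb Z^2$ a sum of on-site Hamiltonians, each with a unique
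ground state and a gap at least $1$, perturbed at each site by a term of norm
at most $c_0$ acting on that site and its neighbors. If $c_0$ is small enough,
independently of the dimension of the local spaces, the gap stays open
uniformly in the volume and the infinite system has a unique ground state. A
plaquette of total spin $\sigma$, whose diagonals have spins
$\sigma_1,\sigma_2\le2S$, has energy
$\frac12[\sigma(\sigma+1)-\sigma_1(\sigma_1+1)-\sigma_2(\sigma_2+1)]$. Its
ground state is unique with gap $1$, and the perturbation per plaquette has
norm at most $2\lambda R$. The dimers also form a square lattice, with gap
$\lambda$ and a perturbation of norm at most $2R$. So $K=2/c_0$ will do.
Uniqueness forces $m=0$, as an ergodic component with a nonzero moment could be
rotated into another ground state.

The case $S=1$ needs a sharper sum rule. In the spirit of
Refs.~\cite{kls,chadha} we include further neighbors, through the moment
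$\vec n_0+\vec T$ of a star, where $\vec T$ is the sum of the three $\vec n_j$
adjacent to the site $0$. Let $A_1$ and $L_1$ be the matrices at $\lambda=1$,
$M=1+A_1$ and $\eta=s_1s_2/s$. For $\lambda\ge1$ we have $L\ge L_1$. Direct
multiplication gives the first trace below, and the polynomial $P$ at
$\lambda=1$ gives the second:
\[
\Tr M^2C^\alpha=8(4-s)\,C_{ii}^\alpha,\qquad
\Tr M^2L_1^{-1}=16\frac{P'(3)}{P(3)}-20=\frac{64-32s+20s\eta}{s(2-\eta)} .
\]
Summing (\ref{ir}) over the columns of $M(k)$ and over $\alpha$, with the
Cauchy--Schwarz inequality, we find
\beq
\ev{(\vec n_0+\vec T)^2}\le16m^2+4\sqrt{6E}\;\av{\rho\,s^{-1/2}},\qquad
\rho^2=\frac{(1-s/4)(1-s/2+5s\eta/16)}{1-\eta/2}.
\label{star}
\eeq

Let us show that the average in (\ref{star}) is less than $1$. The variables
satisfy $0\le4\eta\le s\le2$ and $s(1-\eta)\le1$. With
$\rho_1=1-3s/8+5\eta/12>0$, one has
$(1-\eta/2)(\rho_1^2-\rho^2)=s(s-4\eta)/64+\eta D$, where
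\[
D=\frac13-\frac{3s}{16}+\frac{s^2}{128}
+\Big(\frac{5s}{32}-\frac{35}{144}\Big)\eta-\frac{25}{288}\eta^2 .
\]
$D$ decreases with $s$ and equals $(5\eta-1)(3-5\eta)/288$ at $s=2$, so $D\ge0$
for $\eta\ge1/5$. For $\eta\le1/5$ we have $s\le5/4$ and
$D\ge\frac13-\frac{15}{64}-\frac7{144}-\frac1{288}>0$. Hence $\rho\le\rho_1$.
Next, $(1-s-2\eta)s^{-1/2}$ averages to zero, being the divergence of the
bounded periodic field $s^{-1/2}(\sin k_1,\sin k_2)$. Using this, then
(\ref{kappa}) and the Cauchy--Schwarz inequality with weight $29/r-14$, we get
\[
\big(24\,\av{\rho_1s^{-1/2}}\big)^2=\big(\av{b\,(29/r-14)}\big)^2
\le\tfrac12\big(29\,\av{1/r}-14\big)\big(29\,\av{1/r}+15-14\,\av r\big)
<575.9<24^2 .
\]

It remains to bound the left side of (\ref{star}) from below. If the three
neighbors have total spin $\sigma$, then $\vec n_0\cdot\vec T\le\sigma+1$ and
$\vec T^2=\sigma(\sigma+1)\ge6\sigma-6$, because $\sigma$ is an integer. So
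$\ev{(\vec n_0+\vec T)^2}\ge8(2e+e')-10$, and since $e'\le2$,
\beq
16m^2\ge8E-10-16(\lambda-1)-4\sqrt{6E}.
\label{one}
\eeq
We bound $E$ with a trial state. Occupy each bond independently with
probability $p$, and set $n_i^z=1-\min(\nu_i,2)$, where $\nu_i$ counts the
occupied bonds at $i$. In the rotated basis used above, give each spin
configuration an amplitude equal to the square root of its probability. The
diagonal part of $\vec n_i\cdot\vec n_j$ contributes at least $(1-p)(1-2p)^2$.
Its nonzero off-diagonal elements all equal $1$. With probability $(1-p^2)^2$
neither $i$ nor $j$ has both its other bonds occupied, and occupying $(i,j)$
then lowers $n_i^z$ and $n_j^z$ by one. Keeping only these events in the
amplitudes, we obtain on every bond, for $p=1/25$,
\[
\ev{\vec n_i\cdot\vec n_j}_{\rm trial}\ge
(1-p)(1-2p)^2+2\sqrt{p(1-p)}\,(1-p^2)^2>1.203 .
\]
Thus $E>1.203\,d$. The right side of (\ref{one}) increases with $E$ in this
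range. At $E=1.203\,d$ it decreases with $\lambda$, exceeds $1/4$ at
$\lambda=1$, and exceeds $0.06$ at $\lambda=1.02$. This completes (i), and
shows that $m>1/8$ for $S=1$ and $J'=J$.

We come now to the size of the moment at large $S$, with $\lambda$ fixed. The
ergodic components of a ground state are ground states, and $m^2$ is the mean
of their squared moments. So we may assume that $N^{-1}\sum_i\vec n_i$ tends in
mean square to a fixed vector along $+z$, a property which survives the space
group average. Then $m_x=m_y=0$ and $m_z=\ev{n_i^z}=m$. By (\ref{crit}),
$m\ge S/2$ for large $S$.

The transverse fluctuations obey
\beq
\frac{I\,m^2}{2\sqrt R}\le\ev{(n_0^\alpha)^2}\le\frac{I\sqrt R}2,\qquad\alpha=x,y.
\label{trans}
\eeq
Indeed $C^\alpha\le R(d+A)$, so (\ref{ir}) is at most $\frac12\sqrt R\,w(\gamma)$
on a normalized eigenvector of $\gamma(k)$, which is the upper bound. The lower
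one comes from the uncertainty relation, as in Refs.~\cite{uncertainty,momoi}.
Let $\Phi$ be a polynomial with $0\le\Phi\le w$ on $[-1,1)$, and
$Y=\sum_i\Phi(\gamma)_{0i}S_i^y=\epsilon_0\sum_i\Phi(-\gamma)_{0i}n_i^y$. Then
$\ev{[n_0^x,Y]}=im\,\tau(\Phi)$, while
$\ev{Y^2}\le\frac12\sqrt R\,\tau(\Phi^2/w)\le\frac12\sqrt R\,\tau(\Phi)$,
because $w(-\gamma)=1/w(\gamma)$. Hence
$\ev{(n_0^x)^2}\ge m^2\tau(\Phi)/(2\sqrt R)$. Taking for $\Phi$ the partial
sums of $(1-\gamma^2)^{-1/2}$ multiplied by $1+\gamma$ makes $\tau(\Phi)$ tend
to $I$. The same holds with $x$ and $y$ exchanged.

To deduce (\ref{main}) we must show that the variance of $n_0^z$ stays bounded
as $S$ grows. For this we go beyond (\ref{ir}) and estimate fourth moments, by
a differential inequality of the type used in Herbst's concentration argument.
Let $f=Lg\ne0$, $X=n(f)$, $Z(t)=\ev{\exp(tX)}$, and take $B=\exp(tX/2)$ in
(\ref{key}). For $|t|\,\|f\|\le1$, with the Euclidean norm,
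\begin{align*}
\ev{B[H,B]}&=\tfrac12\ev{[B,[H,B]]}\\
&=\sum_{(i,j)}J_{ij}\Big[\cosh\frac{t(f_i+f_j)}2-1\Big]
\ev{B(\vec n_i\cdot\vec n_j-n_i^\alpha n_j^\alpha)B}
\le\tfrac12Rd\,t^2\|f\|^2Z(t).
\end{align*}
So (\ref{key}) gives $|Z'/Z|\le W|t|$, with $W^2=Rd\,(g,Lg)\|f\|^2$. Since
$L\le2d$ and $R\ge2$, we have $W\ge\|f\|^2$, and we may integrate up to
$t=\pm W^{-1/2}$. This yields $\ev{\cosh(X/\sqrt W)}\le\exp(1/2)$, and
therefore
\beq
\ev{n(f)^4}\le40\,Rd\,(g,Lg)\,\|f\|^2 .
\label{four}
\eeq

We apply this scale by scale. Let $\Pi=(1+\gamma)/2=1-L/(2d)$ and let
$\delta_0$ be the unit vector at the site $0$. Put $f_0=(1-\Pi)\delta_0$ and
$f_\ell=(\Pi^\ell-\Pi^{2\ell})\delta_0$ for $\ell=1,2,4,\dots$. Each $f_\ell$
equals $Lg_\ell$ with $g_\ell$ finitely supported. For $\ell\ge1$, the
inequalities $0\le\Pi\le1$ and $(1-\Pi^\ell)^2\le\ell(1-\Pi)$ give
\[
\|f_\ell\|^2\le\tau(\Pi^{2\ell}),\qquad
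2d\,(g_\ell,Lg_\ell)\le\ell\,\tau(\Pi^{2\ell}).
\]
By (\ref{band}), $\tau(\Pi^{2\ell})\le\av{(1-\zeta)^{2\ell}}=O(1/\ell)$. Hence
(\ref{four}) gives $\ev{n(f_\ell)^4}^{1/4}=O(S^{1/2}\ell^{-1/4})$, which is
summable over the powers of two, and $f_0$ contributes $O(S^{1/2})$. The
remainder $n(\Pi^\ell\delta_0)$ is bounded by $S$. It tends to $m_\alpha$ in
mean square, because $\Pi^\ell(k)\to0$ for $k\ne0$, and so also in fourth mean.
For a given $\alpha$ all these operators commute, and Minkowski's inequality
leads to
\beq
\ev{(n_0^\alpha-m_\alpha)^4}=O(S^2),\qquad\alpha=x,y,z.
\label{moments}
\eeq
Now $(n_0^x)^2+(n_0^y)^2=R-(n_0^z)^2$. Treating separately the nonnegative and
negative eigenvalues of $n_0^z$, one checks that
\[
(S-n_0^z)^2\le\frac{[(n_0^x)^2+(n_0^y)^2]^2}{S^2}+\frac{4S^2}{m^4}(n_0^z-m)^4 .
\]
The first numerator is at most $2(n_0^x)^4+2(n_0^y)^4$. By (\ref{moments}) the
right side has expectation $O(1)$, so the variance of $n_0^z$ is $O(1)$ and
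$m^2=R-\ev{(n_0^x)^2+(n_0^y)^2}+O(1)$. The upper bound in (\ref{trans}) gives
$m^2=S^2+O(S)$, and both bounds then equal $IS/2+O(1)$. Thus
$m^2=S^2-(I-1)S+O(1)$, which is (\ref{main}).

Apart from the mirrors, the sublattice structure and the equivalence of all
sites, this proof used only $I<\infty$ and $\tau(\Pi^{2\ell})=O(1/\ell)$. It
therefore applies to the hypercubic lattices in two or more dimensions, where a
single torus suffices. On the square lattice it establishes Anderson's formula,
$m=S-0.1966\ldots+O(1/S)$.

In conclusion, the succession of plaquette, N\'eel and dimer phases obtained at
the mean field level in Ref.~\cite{albrecht} is a property of the exact ground
state for every $S\ge1$. The outer ends of the ordered region lie within
constant factors of $S^{-2}$ and $S^2$, and at any fixed $J'/J$ the spin wave
reduction of the moment becomes exact as $S\to\infty$.

Quantitatively, the intervals in (i) lie inside the Monte Carlo ones, which are
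$0.359<\lambda<3.95$ for $S=1$ and $0.181<\lambda<7.2$ for
$S=3/2$~\cite{huang}. They are not optimal, least of all for $S=1$. At $J'=J$
the data of Ref.~\cite{huang} correspond to $m\approx0.72$, $1.22$ and $1.67$
for $S=1$, $3/2$ and $2$, so that $S-m$ is already nearly constant, as
(\ref{main}) requires at large $S$. We have not evaluated $K$, and we have not
shown that there is a single, continuous transition on each side. For $S=1/2$,
where the simulations find order for $0.94<\lambda<1.66$~\cite{zhang}, our
results cover only the two gapped phases. Since (\ref{key}) holds for that spin
too, it could be combined with the bootstrap method of Ref.~\cite{chadha} to
attack this last case.

\end{document}
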